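\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{Cowenthm}{Cowen's Theorem}
\newtheorem*{Schottkythm}{Schottky's Theorem}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\clC}{\overline \C}
\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Simply connected absorbing domains]{Simply connected absorbing domains via Schottky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a holomorphic self-map of a hyperbolic plane domain $U$ whose iterates tend to a non-isolated boundary point. Bara\'nski, Fagella, Jarque and Karpi\'nska proved that if $f$ is of parabolic~I type, then $U$ contains a nice simply connected absorbing domain. We give a short proof of this theorem. Schottky's theorem shows that the parametrization supplied by the definition of the type is univalent, and the absorbing domain is then the image of the region to the right of a graph. The same lemmas also yield the dynamical characterization of parabolic~I type due to these authors.
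\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $U\subset\C$ be a hyperbolic domain, that is, one which omits at least two points of $\C$, and let
\[
f:U\to U
\]
be a holomorphic map with no fixed point. When $U$ is the right half-plane $\HH$, the work of Pommerenke \cite{pommer}, Baker and Pommerenke \cite{baker-pommer} and Cowen \cite{cowen} models $f$ on a M\"obius map, and sorts such maps into three types according to the model. The type called \emph{parabolic~I}, or doubly parabolic, is modelled on the translation $w\mapsto w+1$ of the whole plane. For general $U$, one says that $f$ is of parabolic~I type if it has a lift of this type to the universal cover $\HH$ (see Section~\ref{sec:back}). Iteration in this generality was studied by Marden and Pommerenke \cite{marden-pommer} and by Bonfert \cite{bonfert}.

We are concerned with subdomains of $U$ which capture all orbits, as a petal does in a parabolic basin. The terminology is that of \cite{bfjk15}, and closures are taken in $\C$.

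\begin{defn*}[{\bf Absorbing and nice domains}{}]
We call a domain $W\subset U$ \emph{absorbing} for $f$ if $f(W)\subset W$ and each compact subset of $U$ is mapped into $W$ by some iterate of $f$. When $f^n\to\infty$, such a domain is \emph{nice} if, in addition,
\begin{itemize}
\item[$(a)$] $\overline W\subset U$,
\item[$(b)$] $f^n(\overline W)=\overline{f^n(W)}\subset f^{n-1}(W)$ for all $n\ge1$,
\item[$(c)$] $\bigcap_{n\ge1}f^n(\overline W)=\emptyset$.
\end{itemize}
\end{defn*}

The main source of maps with $f^n\to\infty$ is the Baker domains of meromorphic functions, which may be multiply connected. K\"onig \cite{konig} found a simply connected absorbing domain under the hypothesis that every loop in $U$ has a contractible forward image. Bara\'nski, Fagella, Jarque and Karpi\'nska showed in \cite{bfjk14} that nice absorbing domains always exist, and in \cite{bfjk15} they proved the following theorem. We keep the letters used there.

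\begin{thmB}[\cite{bfjk15}]
Suppose that $f$ is a holomorphic self-map of parabolic~I type of a hyperbolic domain $U\subset\C$, that $f^n\to\infty$ on $U$, and that $\infty$ is a non-isolated point of the boundary of $U$ in $\clC$. Then $f$ has a nice simply connected absorbing domain in $U$.
\end{thmB}

Their proof starts from Theorem~A below, which they derive from results of Bonfert \cite[Theorem~1.1]{bonfert} and Rippon \cite[Theorem~1]{rippon}. Rippon's estimate, winding numbers and an exhaustion of the plane by filled loops are then used to verify K\"onig's hypothesis. K\"onig's theorem gives a simply connected absorbing domain, and a result from \cite{bfjk14} makes it nice.

The aim of this paper is a proof of Theorem~B which needs none of these steps. The definition of parabolic~I type provides a holomorphic map $F$ into $U$ satisfying
\[
F(w+1)=f(F(w)),
\]
whose domain contains arbitrarily large discs centred on the positive axis. This equation carries any failure of injectivity to all later times. So it is enough to show that $F$ is univalent on large discs at \emph{some} late times, and we are free to choose them. We choose times $t$ at which $F(t)$ is near two omitted points, but not too near the boundary, on the scale of the distance between these two points. Such times exist by the intermediate value theorem, and at such times Schottky's theorem gives univalence.

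The same lemmas reprove the characterization of parabolic~I type from \cite{bfjk15}, again without the results of Bonfert and Rippon. Here $\varrho_U$ is the hyperbolic distance in $U$.

\begin{thmA}[\cite{bfjk15}]
For a holomorphic self-map $f$ of a hyperbolic domain $U\subset\C$ which has neither fixed points nor isolated boundary fixed points, put
\[
\alpha_n(z)=\varrho_U(f^{n+1}(z),f^n(z)),\qquad
\beta_n(z)=\frac{|f^{n+1}(z)-f^n(z)|}{\dist(f^n(z),\bd U)}.
\]
Each of the following conditions implies all the others:
\begin{itemize}
\item[$(a)$] $f$ is of parabolic~I type,
\item[$(b)$] $\alpha_n\to0$ at some point of $U$,
\item[$(c)$] $\alpha_n\to0$ locally uniformly in $U$,
\item[$(d)$] $\beta_n\to0$ at some point of $U$,
\item[$(e)$] $\beta_n\to0$ locally uniformly in $U$.
\end{itemize}
\end{thmA}

Several of the ideas we use have precedents. The map $F$ is the inverse of the conjugacy which K\"onig \cite{konig} constructs from his hypothesis on loops, and shrinking an absorbing domain in Cowen's coordinate to make it nice goes back to \cite{bfjk14}. Comparing $U$ with the plane punctured at a nearest boundary point and at a second, suitably placed one is the method of Beardon and Pommerenke \cite{beardon-pommer}. Lemma~\ref{lem:cover} is an elementary form of a familiar consequence of the thick--thin decomposition: a curve which leaves every compact set, but does not run into a cusp, keeps meeting points where the injectivity radius is bounded below. For injectivity radii along orbits in wandering domains, see Ferreira and Rempe \cite{ferreira-rempe}. Our contribution is the direct route from these ideas to the two theorems. We do not revisit the examples of \cite[Theorem~C]{bfjk15}.

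The paper is organized as follows. Section~\ref{sec:back} lists the classical results we need, Section~\ref{sec:univ} proves that $F$ is univalent, and Section~\ref{sec:absorb} completes the proof of Theorem~B. Theorem~A, which plays no part in that proof, is treated in Section~\ref{sec:parab}.

\section{Background}\label{sec:back}

We write $\D(c,R)$ for the open Euclidean disc with centre $c$ and radius $R$, and put $\D=\D(0,1)$. Throughout, $\pi:\HH\to U$ is a holomorphic universal covering. A \emph{lift} of $f$ is a holomorphic map $g:\HH\to\HH$ with $\pi\circ g=f\circ\pi$. If $f$ has no fixed point, then neither has $g$.

The first result serves to define the type.

\begin{Cowenthm}[{\cite[Theorem~3.2]{cowen}, \cite[Lemma~1]{konig}}]
For every holomorphic map $g:\HH\to\HH$ without fixed points there are a domain $\Omega$, an automorphism $T$ of $\Omega$, a holomorphic map $\varphi:\HH\to\Omega$ and a domain $V\subset\HH$ with these properties: $\varphi\circ g=T\circ\varphi$, the map $\varphi$ is univalent on $V$, the domain $V$ is absorbing for $g$, and $\varphi(V)$ is absorbing for $T$ in $\Omega$. After normalization, either
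\begin{itemize}
\item $\Omega=\C$ and $T(w)=w+1$, or
\item $\Omega=\HH$, and $T(w)=w\pm i$ or $T(w)=\lambda w$ with $\lambda>1$.
\end{itemize}
\end{Cowenthm}

\begin{defn*}[{\bf Parabolic~I type}{}]
The map $g$ is of \emph{parabolic~I type} if the first alternative holds. The map $f$ is of \emph{parabolic~I type} if some lift of $f$ is. (In that case all lifts are; see Remark~\ref{rem:lift}.)
\end{defn*}

\begin{Schottkythm}[{\cite[Chapter~XII]{conway}}]
There is an absolute constant $M$ such that every holomorphic map $h:\D\to\C\setminus\{0,1\}$ with $|h(0)|\le1$ satisfies $|h|\le M$ on $\D(0,1/2)$.
\end{Schottkythm}

We fix
\[
\kappa=\frac1{6(M+1)}.
\]
By Montel's theorem the iterates of $f$ form a normal family, so if $f^n\to\infty$ pointwise, then the convergence is locally uniform.

Section~\ref{sec:parab} also uses the Schwarz--Pick lemma and Koebe's one-quarter and growth theorems (see \cite[Chapter~I]{carlesongamelin}). The latter two give, for $h$ univalent on $\D(w,R)$ with $R\ge2$,
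\begin{equation}\label{eq:koebe}
h(\D(w,R))\supset\D\bigl(h(w),R|h'(w)|/4\bigr),\qquad |h(w+1)-h(w)|\le4|h'(w)|.
\end{equation}
Finally, if $\zeta$ is an isolated point of the boundary of $U$ in $\clC$, then Picard's theorem extends $f$ to a holomorphic map $U\cup\{\zeta\}\to\clC$. We call $\zeta$ an \emph{isolated boundary fixed point} when this extension fixes it.

\section{Univalence of the parametrization}\label{sec:univ}

We begin with the choice of times. The first two lemmas involve no dynamics.

\begin{lem}\label{lem:time}
Let $U\subset\C$ be a domain whose complement $E=\C\setminus U$ is unbounded, and let $\gamma:[s,\infty)\to U$ be an unbounded curve. Then there are $t\ge s$ and distinct points $a,b\in E$ such that
\[
|\gamma(t)-a|\le|b-a|\qquad\text{and}\qquad \D\bigl(\gamma(t),|b-a|/3\bigr)\subset U.
\]
\end{lem}

\begin{proof}
Let $a$ be a point of $E$ nearest to $\gamma(s)$, and put $r=|\gamma(s)-a|>0$. Let $b$ be a point of the non-empty closed set $E\setminus\D(a,r)$ nearest to $a$, and put $L=|b-a|\ge r$.

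If $L\le3r$, take $t=s$. If $L>3r$, then the annulus $\{z:L/3<|z-a|<L\}$ lies in $U$, by the choice of $b$. The curve starts inside the circle $|z-a|=2L/3$ and is unbounded, so we can take $t$ with $\gamma(t)$ on this circle.
\end{proof}

\begin{lem}\label{lem:cover}
Let $U\subset\C$ be a hyperbolic domain. Suppose that a curve $\gamma:[s,\infty)\to U$ accumulates, as $t\to\infty$, at a non-isolated point $\zeta$ of the boundary of $U$ in $\clC$. Then there are arbitrarily large $t$ with the following property: if $\chi:\D(c,R)\to\HH$ is univalent and $\pi(\chi(c))=\gamma(t)$, then $\pi\circ\chi$ is univalent on $\D(c,\kappa R)$.
\end{lem}

\begin{proof}
After a M\"obius change of coordinate we have $\zeta=\infty$. Then $\C\setminus U$ and every tail of $\gamma$ are unbounded. Take $t,a,b$ from Lemma~\ref{lem:time}, applied to an arbitrary tail. The function
\[
h(w)=\frac{\pi(\chi(c+Rw))-a}{b-a},\qquad w\in\D,
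\]
omits $0$ and $1$, and $|h(0)|\le1$. By Schottky's Theorem, $|h-h(0)|\le M+1$ on $\D(0,1/2)$, so the Schwarz lemma gives
\[
|h(w)-h(0)|\le2(M+1)|w|<\frac13\qquad\text{for }|w|<\kappa.
\]
In other words, $\pi$ maps the connected set $\chi(\D(c,\kappa R))$ into the disc $B=\D(\gamma(t),|b-a|/3)$. As $B$ is a simply connected subdomain of $U$, the covering $\pi$ is injective on each component of $\pi^{-1}(B)$, and hence on this set.
\end{proof}

Now let $f$ be of parabolic~I type. Take a lift $g$ of this type, with $\varphi$ and $V$ as in Cowen's Theorem, and set
\[
A=\varphi(V),\qquad \chi=(\varphi|_V)^{-1}:A\to V,\qquad F=\pi\circ\chi:A\to U.
\]
The definition of the type translates into three properties.
\begin{itemize}
\item[(F1)] $A+1\subset A$, and $F(w+1)=f(F(w))$ for $w\in A$.
\item[(F2)] If $Q\subset\C$ is compact, then $Q+t\subset A$ for all large real $t$.
\item[(F3)] If $K\subset U$ is compact, then $f^N(K)\subset F(Q)$ for some $N\ge0$ and some compact $Q\subset A$.
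\end{itemize}
Indeed, (F1) holds because $g(V)\subset V$ and $\varphi\circ g=\varphi+1$, so that $\chi(w+1)=g(\chi(w))$. For (F2), apply the absorbing property of $A$ to $Q+[0,1]$. For (F3), choose a compact set $K'\subset\HH$ with $K\subset\pi(K')$ and then $N$ with $g^N(K')\subset V$, and let $Q=\varphi(g^N(K'))$.

In particular, $t\mapsto F(t)$ is a curve in $U$, defined for large real $t$.

\begin{prop}\label{prop:univ}
If $F(t)$ accumulates, as $t\to+\infty$, at a non-isolated point of the boundary of $U$ in $\clC$, then $F$ is univalent on $A$.
\end{prop}

\begin{proof}
Suppose that $F(w)=F(w')$, and fix $R>1+\max(|w|,|w'|)$. By (F2), the disc $\D(t,R/\kappa)$ lies in $A$ for all large $t$. Lemma~\ref{lem:cover} therefore gives $t>0$ such that $F$ is univalent on $\D(t,R)$. With $n=\lfloor t\rfloor$, this disc contains $w+n$ and $w'+n$, and by (F1),
\[
F(w+n)=f^n(F(w))=f^n(F(w'))=F(w'+n).
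\]
Hence $w=w'$.
\end{proof}

\section{Construction of the absorbing domain: Proof of Theorem B}\label{sec:absorb}

It remains to find a region in $A$ on whose closure $F$ is proper.

\begin{proof}[Proof of Theorem~{\rm B}]
Let $Q\subset\C$ be compact. By (F2), the set $Q'=Q+[0,1]+N$ lies in $A$ for some integer $N$, and by (F1),
\[
F(Q+t)\subset f^{\lfloor t\rfloor-N}(F(Q'))\qquad\text{for }t\ge N.
\]
Thus $F(w+t)\to\infty$ as $t\to+\infty$, uniformly for $w\in Q$. Taking $Q=\{0\}$, we see from Proposition~\ref{prop:univ} that $F$ is univalent. Taking for $Q$ the segments $[-im,im]$, we find numbers $0<x_1<x_2<\cdots$ such that
\[
S_m=\{w:\Re w\ge x_m,\ |\Im w|\le m\}\subset A\qquad\text{and}\qquad |F|\ge m\ \text{ on }S_m.
\]
Let $p:[0,\infty)\to(0,\infty)$ be the piecewise linear function which interpolates the values $p(m-1)=x_m$, $m\ge1$. Define
\[
G=\{w:\Re w>p(|\Im w|)\},\qquad W=F(G).
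\]
A point $w\in\overline G$ with $k-1\le|\Im w|\le k$ belongs to $S_k$. Hence $\overline G\subset A$, and
\begin{equation}\label{eq:large}
|F(w)|\ge m\qquad\text{whenever }w\in\overline G\text{ and }\Re w\ge x_m,
\end{equation}
because such a point lies in $S_k$ for some $k\ge m$.

The domain $G$ is homeomorphic to a half-plane and $F$ is univalent, so $W$ is a simply connected domain. Since $\overline G+1\subset G$, we have $f(W)\subset W$. If $K$, $N$ and $Q$ are as in (F3), then $Q+n\subset G$ for large $n$, whence $f^{N+n}(K)\subset F(Q+n)\subset W$. So $W$ is absorbing.

We check that $W$ is nice. The sets $\overline G\cap\{\Re w\le x_m\}$ are compact, so by \eqref{eq:large} the map $F:\overline G\to\C$ is proper, and therefore closed. Consequently,
\[
\overline{f^n(W)}=\overline{F(G+n)}=F(\overline G+n)\qquad\text{for }n\ge0.
\]
The case $n=0$ gives $\overline W=F(\overline G)\subset U$, which is condition~$(a)$. For $n\ge1$ we then get
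\[
f^n(\overline W)=F(\overline G+n)=\overline{f^n(W)}\qquad\text{and}\qquad F(\overline G+n)\subset F(G+n-1)=f^{n-1}(W),
\]
which is condition~$(b)$. Finally, \eqref{eq:large} shows that $f^n(\overline W)\subset\{z:|z|\ge m\}$ for $n\ge x_m$. As $m$ is arbitrary, condition~$(c)$ follows.
\end{proof}

\section{Steps of orbits: Proof of Theorem A}\label{sec:parab}

In this section $f$ has neither fixed points nor isolated boundary fixed points, and its iterates are not assumed to converge. The next lemma supplies the hypothesis of Lemma~\ref{lem:cover}.

\begin{lem}\label{lem:accum}
Let $\gamma:[s,\infty)\to U$ be a curve such that $\gamma(t+1)=f(\gamma(t))$ for $t\ge s$ and $\varrho_U(\gamma(n+1),\gamma(n))\to0$ as $n\to\infty$ through the integers. Then $\gamma$ accumulates at a non-isolated point of the boundary of $U$ in $\clC$.
\end{lem}

\begin{proof}
By the Schwarz--Pick lemma, the arcs $\gamma([n,n+1])$ have bounded hyperbolic diameters. If $\gamma$ accumulated in $U$, then by completeness a subsequence of $\gamma(n)$ would converge in $U$, and its limit would be fixed by $f$. So the accumulation set of $\gamma$, which is non-empty and connected, lies in the boundary of $U$ in $\clC$. If it contained an isolated boundary point $\zeta$, it would equal $\{\zeta\}$. Then both $\gamma(t)$ and $f(\gamma(t))$ would tend to $\zeta$, making $\zeta$ an isolated boundary fixed point.
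\end{proof}

\begin{proof}[Proof of Theorem~{\rm A}]
Clearly $(c)\Rightarrow(b)$ and $(e)\Rightarrow(d)$. The Schwarz--Pick lemma, applied to the largest disc in $U$ centred at $f^n(z)$, gives $\alpha_n(z)\le\varrho_\D(0,\beta_n(z))$ whenever $\beta_n(z)<1$. Hence $(e)\Rightarrow(c)$ and $(d)\Rightarrow(b)$. Two implications remain.

$(a)\Rightarrow(e)$. By (F2) and the Schwarz--Pick lemma, $\varrho_U(F(n+1),F(n))\to0$. So Lemma~\ref{lem:accum} and Proposition~\ref{prop:univ} show that $F$ is univalent. Let $K\subset U$ be compact, take $N$ and $Q$ from (F3), and let $R\ge2$. For all large $n$, every $z\in K$ satisfies $f^{N+n}(z)=F(w)$ for some $w\in Q+n$, and $\D(w,R)\subset A$ by (F2). Then \eqref{eq:koebe} gives
\[
\beta_{N+n}(z)=\frac{|F(w+1)-F(w)|}{\dist(F(w),\bd U)}\le\frac{16}R.
\]
As $R$ is arbitrary, $(e)$ follows.

$(b)\Rightarrow(a)$. Put $\delta=\varrho_\D(0,\kappa)/2$. Let $z_n=f^n(z_0)$ be an orbit with $\varrho_U(z_n,z_{n+1})\to0$. Discarding finitely many terms, we may assume that $\varrho_U(z_0,z_1)<\delta$. Choose $\pi$-preimages $u_0,u_1$ of $z_0,z_1$ with $\varrho_\HH(u_0,u_1)<\delta$. Let $g$ be the lift of $f$ with $g(u_0)=u_1$, and put $u_n=g^n(u_0)$. Let $\sigma:[0,1]\to\HH$ be the geodesic from $u_0$ to $u_1$, and extend it to $[0,\infty)$ by $\sigma(t+1)=g(\sigma(t))$.

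Apply Lemmas~\ref{lem:accum} and~\ref{lem:cover} to $\pi\circ\sigma$, taking for $\chi$ a M\"obius map of $\D$ onto $\HH$ with $\chi(0)=\sigma(t)$. We obtain arbitrarily large $t$ such that $\pi$ is injective on the hyperbolic disc of radius $2\delta$ about $\sigma(t)$. Let $n=\lfloor t\rfloor$. By the Schwarz--Pick lemma, both $\sigma(t)$ and $u_{n+1}$ are at distance less than $\delta$ from $u_n$. Thus $u_{n+1}$ is the only preimage of $z_{n+1}$ at distance less than $\delta$ from $u_n$. In particular it is the nearest preimage, so $\varrho_\HH(u_n,u_{n+1})=\varrho_U(z_n,z_{n+1})$. This holds for infinitely many $n$, and hence
\begin{equation}\label{eq:inf}
\inf_{n}\varrho_\HH(g^n(u_0),g^{n+1}(u_0))=0.
\end{equation}
We conclude as in \cite{bfjk15}. If $\Omega=\HH$ in Cowen's Theorem for $g$, then $T$ is a hyperbolic isometry without fixed points, and with $v=\varphi(u_0)$ we have
\[
\varrho_\HH(u_n,u_{n+1})\ge\varrho_\HH(T^n(v),T^{n+1}(v))=\varrho_\HH(v,T(v))>0
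\]
for all $n$, contrary to \eqref{eq:inf}. So $g$ is of parabolic~I type.
\end{proof}

\begin{rem}\label{rem:lift}
Different lifts of one map can have different types; see the examples of Betsakos, Christodoulou and Zarvalis \cite[Section~1.1]{bcz}. For parabolic~I type, however, the choice of lift is immaterial. If a lift $g$ is of this type, then (F2) and the Schwarz--Pick lemma for $\chi$ give $\varrho_\HH(g^n(u),g^n(u'))\to0$ for all $u,u'\in\HH$. For another lift $\tilde g$, the maps $\tilde g^n$ and $g^n$ both lift $f^n$, so they differ by postcomposition with a deck transformation, which is an isometry. Taking $u'=\tilde g(u)$ gives \eqref{eq:inf} for $\tilde g$, and the last step above shows that $\tilde g$ is of parabolic~I type.
\end{rem}

\end{document}
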